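\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\avec}{\mathbf{a}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Kos}{\operatorname{Kos}}

\begin{document}

\title{$h$-vectors of simplicial cell manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai determined the $h$-vectors of simplicial cell balls and asked for other manifolds with boundary that admit a similar description. We show that, after an explicit homological correction, his conditions hold for every simplicial cell decomposition of every compact connected manifold with nonempty boundary. We then determine all face vectors of simplicial cell decompositions of handlebodies of any dimension and genus, and of spheres, products of two spheres and real projective spaces with any number of holes.
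\end{abstract}

\maketitle

\section{Introduction}

A finite poset $P$ with a least element $\hat0$ is \emph{simplicial} if all its lower intervals are Boolean. It is then the face poset of a regular cell complex made of simplices. If this complex is homeomorphic to $M$, we call $P$ a \emph{simplicial cell decomposition} of $M$, or simply a \emph{decomposition}. The rank of a face $\sigma$ is the size of its vertex set $V(\sigma)$. If $\dim M=d-1$, faces of rank $d$ are \emph{facets} and faces of rank $d-1$ are \emph{ridges}. The face numbers of $P$ are encoded by the \emph{$h$-vector} $h(P)=(h_0,\dots,h_d)$, where
$$\sum_{k=0}^d h_kz^k=\sum_{\sigma\in P}z^{\rank\sigma}(1-z)^{d-\rank\sigma}.$$

Stanley \cite{St} and Masuda \cite{Ma} found all $h$-vectors of decompositions of spheres. Murai \cite{Mu2} did the same for products of two spheres and for real projective spaces. The case of balls was begun by Kolins \cite{Ko} and completed by Murai \cite{Mu1}. To state the answer, let $\ee_0,\dots,\ee_d$ be the standard basis of $\ZZ^{d+1}$. For $\hvec\in\ZZ^{d+1}$ put $|\hvec|=\sum_k h_k$ and
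$$\partial h_k=(h_0+\dots+h_k)-(h_{d-k}+\dots+h_d)\qquad(0\le k\le d-1).$$
Note that $\partial h_k=\partial h_{d-1-k}$. If $\partial\hvec$ has a zero entry, let $n\le\frac{d-1}2$ be the first index with $\partial h_n=0$, and put
$$E_k(\hvec)=h_k+h_{k-1}+\dots+h_{k-n+1}-\partial h_k\qquad(n\le k\le d-1).$$
We call $\hvec$ \emph{critical} if $\partial\hvec$ has a zero entry and $|\hvec|$ is odd. We call $\hvec$ \emph{admissible} if $h_0=1$, $h_d=0$, both $\hvec$ and $\partial\hvec$ are nonnegative, and the following hold.
\begin{itemize}
\item[(A)] If $\partial\hvec$ has a zero entry, then $E_k(\hvec)\ge0$ for $n\le k\le d-1$.
\item[(B)] If $\hvec$ is critical, then
\begin{itemize}
\item[(B1)] $d$ is even;
\item[(B2)] $h_j\ge1$ for $j\le d-n$;
\item[(B3)] $E_k(\hvec)\ge n$ for $n\le k\le d-n$;
\item[(B4)] $\partial h_\ell>\ell$ whenever $h_j=0$ and $0\le\ell\le d-j$.
\end{itemize}
\end{itemize}

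\begin{theorem}[Murai {\cite[Theorem 1.2]{Mu1}}]\label{ball}
The $h$-vectors of decompositions of the $(d-1)$-ball are exactly the admissible vectors in $\ZZ^{d+1}$.
\end{theorem}

In \cite{Mu1}, conditions (A) and (B1)--(B4) are numbered (4), (3), (5), (6), (7), and are imposed at every zero of $\partial\hvec$. A later zero $n'>n$ adds nothing. Indeed, the sums in (A) and (B3) only gain $n'-n$ nonnegative terms, and in (B3) these are positive by (B2).

Murai asked in \cite{Mu1} for other manifolds with boundary whose face vectors have a description of this kind. We first extend the necessity part of Theorem \ref{ball} to all manifolds with boundary. Throughout, $K$ is an infinite field of characteristic $0$ or $2$, and $M$ is a compact connected manifold of dimension $d-1\ge2$ with $\partial M\neq\emptyset$. We require $M$ to be orientable only if $K$ has characteristic $0$. With coefficients in $K$, put
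\begin{gather*}
\beta_j=\dim\tilde H_j(M),\qquad m_j=\rank\big(\tilde H_j(\partial M)\to\tilde H_j(M)\big),\\
\chi_k=\beta_{k-1}-\beta_{k-2}+\dots+(-1)^{k-1}\beta_0 .
\end{gather*}
For a decomposition $P$ of $M$, define $h''(P)$ and $\bar h(P)$ by
$$h''_k=h_k-\binom dk\chi_k,\qquad \bar h_k=h''_k+\binom{d-1}{k-1}m_{k-1}\qquad(0\le k\le d).$$
The first vector is the usual $h''$-vector. Once $M$ is fixed, each of the two determines the face numbers of $P$. For a ball both equal $h(P)$.

\begin{theorem}\label{general}
For every decomposition $P$ of $M$, the vector $\bar h(P)$ is admissible, and $h''(P)$ is nonnegative. Moreover:
\begin{itemize}
\item[(i)] If $\bar h(P)$ is critical and $n$ is the first zero of $\partial\bar h$, then $h''_j\ge1$ for $j<d-n$.
\item[(ii)] If $d\ge4$, $\partial M$ is connected and $\partial\bar h_1=0$, then $h''_{d-2}\ge(d-1)m_1$. The inequality is strict if $|\bar h(P)|$ is odd.
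\end{itemize}
\end{theorem}

Our other two theorems are complete characterizations. Call a closed connected PL manifold $N$ of dimension $d-1$, orientable if $K$ has characteristic $0$, \emph{economical} if it has a PL decomposition with $h''_1=\dots=h''_{d-1}=0$. Spheres and products of two spheres are economical, and so are real projective spaces in characteristic $2$ \cite{Mu2}. So are all closed surfaces in characteristic $2$, which have decompositions with three vertices, and the $4$-manifolds with simple crystallizations, such as $\mathbb{CP}^2$ and the K3 surface \cite{BS}. The class is closed under connected sums.

\begin{theorem}\label{holes}
Let $M$ be obtained from an economical manifold of dimension $d-1\ge2$ by removing the interiors of $c\ge1$ disjoint PL balls. A vector $\hvec\in\ZZ^{d+1}$ equals $\bar h(P)$ for a decomposition $P$ of $M$ if and only if $\hvec$ is admissible and $h_{d-1}\ge(d-1)(c-1)$.
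\end{theorem}

Theorem \ref{ball} is the case of a sphere with one hole. A sphere with two holes is the cylinder $S^{d-2}\times[0,1]$.

A \emph{handlebody of genus $g$} is a PL ball with $g$ handles of index one attached. In each dimension at least $3$ and for each $g\ge1$ there are two, one orientable and one not. For both, $\bar h(P)=h''(P)+(d-1)g\,\ee_2$.

\begin{theorem}\label{handles}
Let $M$ be a handlebody of dimension $d-1\ge3$ and genus $g\ge1$. Let $\hvec\in\ZZ^{d+1}$, and put $\gamma=(d-1)g$ and $\avec=\hvec-\gamma\ee_2$. Then $\hvec=\bar h(P)$ for a decomposition $P$ of $M$ if and only if the following hold.
\begin{itemize}
\item[(1)] $\hvec$ is admissible and $a_2\ge0$.
\item[(2)] If $\hvec$ is critical, then $a_2\ge1$.
\item[(3)] If $\partial h_1=0$, then $a_{d-2}\ge\gamma$, with strict inequality if $|\hvec|$ is odd.
\item[(4)] If $g=1$ and $\avec=\ee_0+t(\ee_1+\ee_{d-1})$ for some $t\ge0$, then $M$ is orientable if and only if $d$ is even.
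\end{itemize}
\end{theorem}

For example, the $h''$-vectors of the orientable $3$-dimensional handlebody of genus $g$ are the nonnegative vectors $(1,a_1,a_2,a_3,0)$ such that either $a_3\le a_1$, or else $a_3=a_1+1$, $a_2\ge3g$, and $a_2+g$ is even if $a_1=0$.

The inequality $h''(P)\ge0$ is due to Novik and Swartz \cite{NS1}. Browder and Klee \cite{BK} characterized the face vectors of Buchsbaum simplicial posets with given Betti numbers, but their examples are not manifolds. Basak and Binjola \cite{BB} found the least number of facets in a crystallization of a $3$-dimensional handlebody. For simplicial complexes, which obey further restrictions, see \cite{MNY,NS2} on manifolds with boundary and \cite{GMN} on balls. We know of no earlier complete characterization in all dimensions for a manifold with boundary other than the ball. We do not obtain one for $S^p\times B^q$ with $p,q\ge2$, where Theorem \ref{general} gives only necessary conditions.

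Section 2 proves Theorem \ref{general} and the necessity parts of Theorems \ref{holes} and \ref{handles}, without using Theorem \ref{ball}. Section 3 contains the constructions, which start from Murai's balls.

\section{Proof of necessity}

The proof in \cite{Mu1} relies on the Cohen--Macaulay property, which fails for most $M$. We replace the face ring by two filtrations of the algebra of functions on the facets.

Several ingredients are adapted from earlier work. The functional $\int$ below is Brion's localization formula \cite{Br}, and its use for parity follows Masuda \cite{Ma} and Miller and Reiner \cite{MR}. The double complex in Lemma \ref{filtration} is a variant of that of Adiprasito and Yashfe \cite{AY}. The lemma itself is related to the socle and duality theorems of \cite{NS1,MNY}. The arguments for (B3) and (B4) use the same chain of monomials as \cite{Mu1}.

\subsection{Evaluating the face ring}

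Fix a decomposition $P$ of $M$. Let $\partial P$ consist of $\hat0$ and the faces in $\partial M$, and call the other faces \emph{interior}. Order the vertices. This gives incidence numbers $[\sigma:\tau]$ and a fundamental cycle $\sum_\sigma\varepsilon_\sigma\sigma$ of $(M,\partial M)$ with $\varepsilon_\sigma=\pm1$.

Let $K[\sigma]=K[x_v:v\in V(\sigma)]$. For $\tau\le\sigma$ there is a restriction $K[\sigma]\to K[\tau]$ that sets the other variables to zero. Let $R$ be the graded ring of families $(f_\sigma)_{\sigma\in P}$, $f_\sigma\in K[\sigma]$, that are compatible with restriction. This is Stanley's face ring, but we need only the description just given.

For $\tau\in P$ and $a\in\ZZ_{>0}^{V(\tau)}$, let $x_\tau^a$ be the family equal to $\prod_v x_v^{a_v}$ on faces $\sigma\ge\tau$ and to zero elsewhere. These families form a basis of $R$, so $R$ has Hilbert series $\sum_kh_kz^k/(1-z)^d$. We write $x_\tau$ when all $a_v$ are $1$. For a set $W$ of vertices,
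$$x_W:=\prod_{v\in W}x_v=\sum_{V(\tau)=W}x_\tau.$$
Let $C\subset R$ be the ideal spanned by the $x^a_\tau$ with $\tau$ interior.

Choose $\theta_1,\dots,\theta_d\in R_1$ whose coefficient matrix has no zero minor, and put $\overline\Theta=(\theta_1,\dots,\theta_{d-1})$. For a facet $\sigma$, let $\Delta_\sigma$ be the $d\times d$ minor with columns $V(\sigma)$. Let $p_\sigma\in K^{V(\sigma)}$ be the solution of $\theta_1=\dots=\theta_{d-1}=0$, $\theta_d=1$. Its coordinates are nonzero by Cramer's rule.

Let $A$ be the algebra of $K$-valued functions on the set of facets. Evaluation at the points $p_\sigma$ is a ring map $R\to A$, and we use the same symbol for an element and its image. Let $F_k$ and $G_k$ be the images of $R_k$ and $C_k$. Since $\theta_d$ maps to $1$, both sequences of subspaces increase. For $f\in A$ put
$$\int f=\sum_\sigma\frac{\varepsilon_\sigma f(\sigma)}{\Delta_\sigma\prod_{v\in V(\sigma)}p_\sigma(v)}.$$
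The bilinear form $\int ff'$ on $A$ is nondegenerate. Orthogonal complements refer to this form.

\begin{lemma}\label{integral}
\begin{itemize}
\item[(i)] If $\#W=d$ and $\int x_W=0$, then an even number of facets have vertex set $W$.
\item[(ii)] If $\#W=d-1$ and $\int x_W=0$, then an even number of boundary ridges have vertex set $W$.
\item[(iii)] $\int$ vanishes on $G_{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a facet $\sigma$ we have $\int x_\sigma=\varepsilon_\sigma/\Delta_\sigma$, and $\Delta_\sigma$ depends only on $V(\sigma)$. In characteristic $0$ or $2$, a sum of an odd number of signs is nonzero. This proves (i).

For a ridge $\tau$, let $\Delta_\tau$ be the minor of $\overline\Theta$ with columns $V(\tau)$. Cramer's rule gives
$$\int x_\tau=\frac{(-1)^{d-1}}{\Delta_\tau}\sum_{\sigma>\tau}[\sigma:\tau]\varepsilon_\sigma .$$
This is $0$ for interior $\tau$ and $\pm1/\Delta_\tau$ for $\tau\in\partial P$, which proves (ii).

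For (iii), it now suffices to show that the interior ridges span $C_{d-1}$ modulo $\overline\Theta C$. Suppose that $x^a_\tau\in C_{d-1}$ has some $a_v\ge2$. Some linear combination $\theta$ of $\overline\Theta$ restricts to $x_v$ on $\tau$. Lower $a_v$ by one and multiply by $\theta$. The product is $x_\tau^a$ plus a combination of basis elements $x_\rho^b$ with $\rho>\tau$. Descending induction on $\rank\tau$ finishes the proof.
\end{proof}

\subsection{Two filtrations}

\begin{lemma}\label{filtration}
There are subspaces $\tilde F_k\supset F_k$ and $\tilde G_k\supset G_k$ of $A$, for $k\ge0$, with $\tilde G_k\subset\tilde F_k$ and with the following properties.
\begin{itemize}
\item[(i)] For $j\ge1$ we have $F_j\tilde F_k\subset F_{j+k}$, $F_j\tilde G_k\subset G_{j+k}$ and $G_j\tilde F_k\subset G_{j+k}$.
\item[(ii)] For $0\le k\le d-1$,
$$\dim F_k=h_0+\dots+h_k-\binom{d-1}k\chi_k,\qquad\dim\tilde F_k/F_k=\binom{d-1}k\beta_k.$$
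\item[(iii)] For $0\le k\le d-2$ we have $\tilde G_k=F_{d-1-k}^\perp$, $G_k=\tilde F_{d-1-k}^\perp$ and
$$\dim(F_k+\tilde G_k)/F_k=\binom{d-1}k(\beta_k-m_k).$$
\item[(iv)] The $x_v$ with $v$ an interior vertex form a basis of $G_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_C$ be the complex of graded $R$-modules with
$$L_C^j=\bigoplus_{\rank\sigma=d-j}K[\sigma]\qquad(0\le j\le d-1),$$
whose differential is the sum of the restrictions with signs $[\sigma:\tau]$. Let $L_R$ be its quotient by the summands with $\sigma\in\partial P$.

In positive degrees both complexes split into summands indexed by the $x_\tau^a$. The summand of $L_C$ is the chain complex of the faces $\sigma\ge\tau$. It computes $H_*(M,M\setminus y)$ for a point $y$ of the open cell $\tau$. So it is exact if $\tau\in\partial P$, and otherwise its cohomology is $K$, at $j=0$. The summand of $L_R$ has cohomology $K$, at $j=0$, for every $\tau$. For $\tau\in\partial P$ this follows by comparison with $H_*(\partial M,\partial M\setminus y)$. In degree zero, $L_C$ and $L_R$ are the chain complexes of $M$ and $(M,\partial M)$.

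Hence, for $X\in\{C,R\}$, the map $f\mapsto(\varepsilon_\sigma f_\sigma)$ identifies $X$ with $H^0(L_X)$. The cohomology $H^j_X$ of $L_X/X$ lies in degree zero, vanishes for $j\le0$, and for $j\ge1$ equals
$$H_C^j=H_{d-1-j}(M),\qquad H_R^j=H_{d-1-j}(M,\partial M).$$
By Lefschetz duality, $\dim H^j_R=\beta_j$.

Let $\Kos(L_X)$ be the total Koszul complex of $\overline\Theta$ on $L_X$. Its term $\Lambda^i\otimes L_X^j(-i)$, where $\Lambda^i=\Lambda^iK^{d-1}$, has cohomological degree $j-i$. Let $\HH^q_k$ be its $q$th cohomology in internal degree $k\ge0$. We compute it in two ways.

First, if $\rank\sigma=d-j$ with $j\ge1$, then $\overline\Theta$ spans $K[\sigma]_1$. So the Koszul homology of $K[\sigma]$ vanishes for $i\ge j$. Thus the columns $j\ge1$ form a subcomplex with cohomology only in degrees $q\ge1$. On the column $j=0$ the sequence $\overline\Theta$ is regular, and $(f_\sigma)\mapsto(\varepsilon_\sigma f_\sigma(p_\sigma))$ identifies $(L_X^0/\overline\Theta L_X^0)_k$ with $A$. Hence $\HH^q_k=0$ for $q<0$, and $\HH^0_k$ embeds in $A$. We define $\tilde F_k$ and $\tilde G_k$ to be its images for $X=R$ and $X=C$. The projection $L_C\to L_R$ gives $\tilde G_k\subset\tilde F_k$.

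Second, in internal degree $k$ the rows $i>k$ of $\Kos(L_X/X)$ vanish and the rows $i<k$ form an acyclic subcomplex. So its $q$th cohomology is $\Lambda^k\otimes H^{q+k}_X$. The long exact sequence of $\Kos(X)\subset\Kos(L_X)$ now gives
\begin{equation}\label{four}
0\to\Lambda^k\otimes H_X^{k-1}\to(X/\overline\Theta X)_k\to\HH^0_k\to\Lambda^k\otimes H^k_X\to0,
\end{equation}
and, for $i,q\ge1$,
\begin{equation}\label{others}
H_i(\overline\Theta;X)_k\cong\Lambda^k\otimes H_X^{k-1-i},\qquad\HH^q_k\cong\Lambda^k\otimes H_X^{k+q}.
\end{equation}
The middle map of \eqref{four} is evaluation. Therefore
\begin{equation}\label{quot}
\tilde F_k/F_k\cong\Lambda^k\otimes H^k_R,\qquad\tilde G_k/G_k\cong\Lambda^k\otimes H^k_C.
\end{equation}
Statement (iv) is \eqref{four} for $X=C$ and $k=1$.

An element of $R_j$ acts on $L_R$ and on $L_C$. An element of $C_j$ defines a chain map $L_R\to L_C$, since it vanishes on $\partial P$. If $j\ge1$, these maps send $\Kos(L_X/X)_k$ into the rows $i\le k$ in internal degree $k+j$, which form an acyclic subcomplex. So they induce zero on the last term of \eqref{four}. This proves (i).

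The Euler characteristic of $\Kos(R)_k$ is $h_0+\dots+h_k$. With \eqref{four}, \eqref{others} and \eqref{quot}, this gives (ii).

For (iii), put $l=d-1-k\ge1$. The Euler characteristic of $\Kos(L_C)_k$ is the coefficient of $z^k$ in
$$\frac1{1-z}\sum_{\sigma\ne\hat0}(z-1)^{d-\rank\sigma}=\frac{\sum_ih_iz^{d-i}}{1-z}+(z-1)^{d-1},$$
which is $\sum_{i>l}h_i+(-1)^l\binom{d-1}l$. By \eqref{others}, the groups $\HH^q_k$ with $q\ge1$ contribute $\binom{d-1}l((-1)^l-\chi_l)$ to it. Since $\dim A=\sum_ih_i$, we get
$$\dim\tilde G_k=\sum_{i>l}h_i+\binom{d-1}l\chi_l=\dim A-\dim F_l.$$
By \eqref{quot}, also $\dim G_k=\dim A-\dim\tilde F_l$. By (i) and Lemma \ref{integral}(iii), we have $\tilde G_k\perp F_l$ and $G_k\perp\tilde F_l$. So the two equalities of subspaces hold.

Finally, under \eqref{quot} the map $\tilde G_k/G_k\to\tilde F_k/F_k$ is induced by $H_l(M)\to H_l(M,\partial M)$. The latter map has rank $\beta_l-m_l$, which equals $\beta_k-m_k$ by Lefschetz duality.
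\end{proof}

\subsection{Proof of Theorem \ref{general}}

We have $h_d=\chi_d=-\chi_{d-1}$, since $(-1)^{d-1}h_d$ is the reduced Euler characteristic and $\beta_{d-1}=0$. Thus $h''_d=\bar h_d=0$ and $F_{d-1}=A$. For $0\le k\le d-1$ put
$$D_k=F_{d-1-k}^\perp,\qquad F'_k=F_k+D_k,\qquad\rho_k=\binom{d-1}k(\beta_k-m_k),$$
and let $F'_{-1}=\tilde F_{-1}=0$. Then $\rho_k=\rho_{d-1-k}$ and $(F'_k)^\perp=F_{d-1-k}\cap D_{d-1-k}$. Also $F_iD_k\subset D_{i+k}$ for $i+k\le d-1$. Lemma \ref{filtration} gives
$$F_k\subset F'_k\subset\tilde F_k\subset F_{k+1}$$
and, using $\chi_k+\chi_{k-1}=\beta_{k-1}$,
\begin{equation}\label{dims}
\dim F_k/\tilde F_{k-1}=h''_k,\qquad\dim F_k/F'_{k-1}=\bar h_k,\qquad\dim F'_k/F_k=\rho_k.
\end{equation}
So $h''(P)$ and $\bar h=\bar h(P)$ are nonnegative. Next,
$$\dim F'_k=\sum_{j\le k}(\bar h_j+\rho_j),\qquad\dim D_k=\sum_{j\ge d-k}\bar h_j+\sum_{j\le k}\rho_j,$$
and therefore
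\begin{equation}\label{bd}
\partial\bar h_k=\dim F'_k/D_k=\dim F_k/(F_k\cap D_k)\ge0.
\end{equation}
The sum $\sum_k\rho_k$ is even, by symmetry and because central binomial coefficients are even. So $|\bar h|$ has the parity of $\dim A$, the number of facets.

From now on suppose that $\partial\bar h$ has a first zero $n$. Then $F_n\subset D_n=\tilde G_n$. Multiplying by elements of $F_1$, which contains $1$, we obtain:
\begin{itemize}
\item[$(*)$] For $n\le j\le d-1$, every product of at most $j$ elements of $F_1$ lies in $F_j\cap D_j$. If $j>n$, it also lies in $G_j$.
\end{itemize}
In particular, $\int$ vanishes on products of at most $d-1$ elements of $F_1$.

\smallskip
\emph{Proof of} (A). Let $n\le k\le d-1$. Since $1\in D_n$, we have $F'_{k-n}\subset D_k$. Intersect $D_k$ with the chain
$$F'_{k-n}\subset F_{k-n+1}\subset F'_{k-n+1}\subset\dots\subset F_k\subset F'_k.$$
For $j\le k$ we have $D_j\subset D_k$, so $(D_k\cap F'_j)/(D_k\cap F_j)$ has dimension $\rho_j$. By \eqref{dims} and \eqref{bd},
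\begin{equation}\label{E}
E_k(\bar h)=\sum_{j=k-n+1}^k\dim\frac{D_k\cap F_j}{D_k\cap F'_{j-1}}\ge0.
\end{equation}

\emph{Proof of} (B) \emph{and} (i). Suppose that $|\bar h|$ is odd, so that the number of facets is odd. By $(*)$ and Lemma \ref{integral}(ii), the number of boundary ridges is even. This number is congruent modulo $2$ to $d$ times the number of facets. So $d$ is even, which is (B1).

By Lemma \ref{integral}(i) there is $W=\{v_1,\dots,v_d\}$ with $\int x_W\ne0$. Put
$$u_j=x_{v_1}\cdots x_{v_j},\qquad u_j^*=x_{v_{j+1}}\cdots x_{v_d},$$
so that $\int u_ju_j^*\neq0$. For $1\le j\le d-n$, $(*)$ shows that $u_j^*$ lies in $F_{d-j}\cap D_{d-j}=(F'_{j-1})^\perp$. If $j<d-n$, it also lies in $G_{d-j}$, which is orthogonal to $\tilde F_{j-1}$. Hence
\begin{equation}\label{u}
u_j\notin F'_{j-1}\quad(1\le j\le d-n),\qquad u_j\notin\tilde F_{j-1}\quad(1\le j<d-n).
\end{equation}
As $u_j\in F_j$, this proves (B2) and (i). If $n\le k\le d-n$ and $j\le k$, then $u_j\in D_k$ by $(*)$. So each of the $n$ terms in \eqref{E} is positive, which is (B3).

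Condition (B4) is trivial for $j=d$. Suppose that $\bar h_j=0$ with $1\le j<d$, and let $\ell\le d-j$. Then $F_j=F'_{j-1}=\tilde F_{j-1}$, so $F_1F_j\subset F_j$ by Lemma \ref{filtration}(i). Hence every monomial in the $x_v$ lies in $F'_{j-1}$, and so is orthogonal to $F_\ell\cap D_\ell$.

Suppose that $f=\alpha_0u_0+\dots+\alpha_su_s\in D_\ell$, where $s\le\ell$ and $\alpha_s\neq0$. Then $\int fu_s^*=0$. But for $k<s$ the monomial $u_ku_s^*$ has degree at most $d-1$. So $\int fu_s^*=\alpha_s\int x_W\ne0$, a contradiction. Thus $u_0,\dots,u_\ell$ are independent in $F_\ell/(F_\ell\cap D_\ell)$, and \eqref{bd} gives (B4).

\smallskip
\emph{Proof of} (ii). Here $n=1$, so $F_1\subset D_1=F_1'$. Since $\partial M$ is connected, $m_{d-2}=0$. Therefore
$$\dim D_1/F_1=\rho_{d-2}=(d-1)\beta_{d-2}=\dim D_1/G_1,$$
and $F_1=G_1$. So $1\in G_1$, and $\tilde F_1\subset G_2$ by Lemma \ref{filtration}(i). Now $\dim\tilde F_1/D_1=(d-1)m_1$, whereas
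$$\dim G_2/D_1=\dim F_{d-2}/\tilde F_{d-3}=h''_{d-2}.$$
This gives the inequality. If $|\bar h|$ is odd, then $u_2\in G_2\setminus\tilde F_1$ by $(*)$ and \eqref{u}, so it is strict. \qed

\medskip
We record a consequence of Lemma \ref{filtration}(iii), (iv) and \eqref{dims}:
\begin{equation}\label{vertices}
\text{$P$ has $d+h''_1$ vertices, of which $h''_{d-1}$ are interior.}
\end{equation}

For the manifolds in Theorem \ref{holes} we have $m_{d-2}=c-1$, so the conditions there are necessary. For a handlebody we have $m_1=g$, so Theorem \ref{general} gives conditions (1)--(3) of Theorem \ref{handles}. For (2), note that $d-n>2$ when $d\ge4$ is even.

\subsection{Proof of condition (4)}

We use dipoles, a standard tool of crystallization theory \cite{FGG}. Let $\tau$ be a ridge of a facet $\sigma$. Take two cones over $\tau$ with a common new apex $v$, and glue them along all their ridges through $v$. The result $Y$ is a ball bounded by two copies of $\tau$, called a \emph{dipole}. To \emph{insert a dipole at $\tau$}, glue $Y$ to $\sigma$ along one copy, and put $\sigma\cup Y$ in the place of $\sigma$.

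Since $\sigma\cup Y$ is a PL ball with the same boundary as $\sigma$, the manifold does not change. The vertex $v$ is interior. The $h$-polynomial gains $z(1+z^{d-1})+z^{d-1}(1-z)$, so $h(P)$ gains $\ee_1+\ee_{d-1}$.

\begin{lemma}
Let $P$ be a decomposition of a handlebody $M$ of genus one and dimension $d-1\ge3$, with $h''(P)=\ee_0+t(\ee_1+\ee_{d-1})$. Then $M$ is orientable if and only if $d$ is even.
\end{lemma}

\begin{proof}
Take $K$ of characteristic $2$. By Lemma \ref{filtration} and \eqref{dims}, $P$ has $d+2t$ facets, and $G_1=G_2=\dots=G_{d-2}$ has dimension $t$. We use induction on $t$.

Let $t=0$. Then $G_{d-2}=0$, so no face of rank at most $d-2$ is interior. Since $(M,\partial M)$ has Euler characteristic zero, there are $d$ interior ridges. The dual graph of $P$ thus has $d$ nodes and $d$ edges. By \eqref{vertices}, all facets have the same vertex set.

Each interior ridge misses some vertex $v$, and the facets, which all contain $v$, are connected through ridges that contain $v$. So the dual graph is connected and has no bridge, and is therefore a $d$-cycle. As all facets have the same vertex set, $M$ is orientable if and only if this cycle is bipartite.

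Let $t\ge1$. The subalgebra $U\subset A$ generated by $F_1$ consists of the functions of $\sigma$ that depend only on $V(\sigma)$. Since $F_1G_1\subset G_2=G_1$, the space $G_1$ is the ideal of $U$ generated by the interior vertices. So exactly $t$ vertex sets of facets contain an interior vertex. By \eqref{vertices} there are $d$ boundary vertices, so at most one further vertex set $W_0$ occurs.

List these vertex sets, starting with $W_0$ if it occurs, so that each later set shares $d-1$ vertices with an earlier one. There are $d+t$ vertices in all. Hence $W_0$ occurs, and each later set brings one new vertex. The vertex $v$ brought by the last set $W$ is interior and lies in no other set.

If $\rho\ge v$ has rank at most $d-2$, then $x_\rho\in G_{d-2}\subset U$. So $\rho$ lies in every facet with vertex set $W$, and is therefore determined by $V(\rho)$. The link of $v$ is thus a homology $(d-2)$-sphere with $\binom{d-1}i$ faces of each rank $i\le d-3$. Its $h$-numbers $h_1,\dots,h_{d-3}$ vanish, and so does $h_{d-2}=h_1$ by the Dehn--Sommerville equations.

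Hence $v$ lies in exactly two facets, and these share all their ridges through $v$. As $P$ has other facets, the two form a dipole, at least one of whose bounding ridges lies in a third facet. So $P$ arises by inserting a dipole into a decomposition of $M$ with $t-1$ in place of $t$.
\end{proof}

\section{Proof of sufficiency}

Both constructions have two steps. We first subtract from $\hvec$ the contribution of the holes or handles, keeping the remainder admissible. We then realize the remainder by a ball and modify that ball. The balls built in \cite[Section 3]{Mu1} are constructible, hence PL \cite[Theorem 11.4]{Bj}, and all our operations preserve the PL property.

The next lemma serves for the first step.

\begin{lemma}\label{subtract}
Let $\hvec$ be admissible, and suppose that $\partial\hvec$ has a first zero $n$. Let $\hvec'=\hvec-\ee_p-\ee_{d-s}$ with $1\le p\le s\le n$. Suppose that $\hvec'$ and $\partial\hvec'$ are nonnegative and that $n$ is the first zero of $\partial\hvec'$. If $|\hvec|$ is odd, suppose also that $\hvec'$ satisfies {\rm(B2)} and {\rm(B4)}. Then $\hvec'$ is admissible.
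\end{lemma}

\begin{proof}
We have $E_k(\hvec)=\sum_{i\ge d-k}h_i-\sum_{i\le k-n}h_i$. For $n+p\le k\le d-1-p$, passing to $\hvec'$ lowers each of the two sums by one, so $E_k$ is unchanged. For $0\le q<p$, the equation $\partial h'_n=0$ gives
$$E_{n+q}(\hvec')=E_{d-1-q}(\hvec')=\sum_{i=q+1}^nh'_i+\sum_{i=d-n-q}^{d-n-1}h'_i.$$
This is a sum of $n$ entries with indices at most $d-n$. So (A) holds, and (B3) follows from (B2).
\end{proof}

\subsection{Proof of Theorem \ref{holes}}

Let $Q$ be a PL decomposition of an economical manifold $N$ with $h''_1=\dots=h''_{d-1}=0$. As in \cite[Section 3]{Mu2}, form $P\#Q$ by removing a facet from each of $P$ and $Q$ and identifying the two boundaries. Then $h(P\#Q)=h(P)+h(Q)-\ee_0-\ee_d$. The numbers $\beta_j$ with $j\le d-2$ add, and the $m_j$ are those of $P$. So $\bar h(P\#Q)=\bar h(P)$. It therefore suffices to treat a sphere with $c$ holes. By Theorem \ref{ball} we may assume $c\ge2$.

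\begin{lemma}\label{drill}
Let $P$ be a PL decomposition of $M$ with a ridge that has at least $s$ interior vertices, where $0\le s\le d-1$. Then $M$ with one more hole has a PL decomposition $P'$ with
$$\bar h(P')=\bar h(P)+(d-1-s)(\ee_1+\ee_{d-1}).$$
\end{lemma}

\begin{proof}
Inserting a dipole at a ridge $\tau$ creates, for each $w\in V(\tau)$, a ridge in which $w$ is replaced by the new interior vertex. After $d-1-s$ insertions we thus have a ridge $\tau'$ with only interior vertices.

Insert one more dipole at $\tau'$. It is a PL ball disjoint from $\partial M$, and deleting its interior makes a hole. The net effect of this last step is to double $\tau'$, which adds $\ee_{d-1}-\ee_d$ to the $h$-vector. It also raises $\beta_{d-2}$ and $m_{d-2}$ by one. So $\bar h_{d-1}$ changes by $1-d+(d-1)=0$, and the other entries of $\bar h$ are unchanged too.
\end{proof}

Let $\hvec$ be admissible with $h_{d-1}\ge\lambda:=(d-1)(c-1)$. For $s=1,2$ put
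$$\hvec^{(s)}=\hvec-(\lambda-s)(\ee_1+\ee_{d-1}).$$
It suffices to find, for one value of $s$, a PL ball $B$ with $h(B)=\hvec^{(s)}$ and with a ridge that has $s$ interior vertices. We then apply Lemma \ref{drill} once with this $s$, and $c-2$ times with $s=0$.

We have $\partial\hvec^{(s)}=\partial\hvec$ and $h^{(s)}_{d-1}\ge s$. Since $\partial h_1\ge0$, also $h_1^{(s)}\ge s-1$. By repeated use of Lemma \ref{subtract}, the vector $\hvec^{(s)}$ is admissible unless $\hvec$ is critical and $h^{(s)}_1=0$. If $\hvec^{(1)}$ is admissible, then the corresponding ball has an interior vertex by \eqref{vertices}, and we are done.

Otherwise $\hvec$ is critical, $d\ge4$ is even, $h^{(2)}_1=1$ and $h^{(2)}_{d-1}=2$. Let $B$ be a PL ball with $h(B)=\hvec^{(2)}$. It has $d+1$ vertices, exactly two of them interior, and an odd number of facets. All its boundary ridges have the same vertex set, and their number is even because $d$ is even.

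Hence the sum of the vertex sets of the facets is a nonzero $(d-1)$-cycle modulo $2$ in the simplex on $d+1$ vertices. The only such cycle is the boundary of that simplex. So every $d$-set of vertices is the vertex set of a facet, and some ridge contains both interior vertices. \qed

\subsection{Attaching handles}

From now on $d\ge4$. We use two standard facts; see \cite[Lemma 3.2]{Mu1}. Gluing a new simplex along $j$ of its ridges adds $\ee_j$ to the $h$-vector. Gluing two complexes along a single ridge gives the sum of their $h$-vectors plus $\ee_1-\ee_0$.

\begin{lemma}\label{identify}
Let $P$ be a PL decomposition of a handlebody of genus $g\ge0$. Identify two boundary ridges that have no common vertex, in such a way that no facet contains two vertices that become equal. The result is a PL decomposition of a handlebody of genus $g+1$, with $h''$-vector $h''(P)-(d-1)\ee_1$.
\end{lemma}

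\begin{proof}
Identifying two disjoint boundary discs attaches a $1$-handle, and all cells remain embedded. The $h$-polynomial changes by $(1-z)^d-(1-z)$. Raising $\beta_1$ by one adds $(1-z)^d-1+dz$ to $\sum_k\binom dk\chi_kz^k$. The difference is $-(d-1)z$.
\end{proof}

To control orientability we use signs. Suppose that the vertices of a facet or boundary ridge of an oriented complex carry distinct colours from $\{1,\dots,d\}$. Its \emph{sign} compares its orientation with that of the corresponding face of the oriented simplex $(1,\dots,d)$. Here boundary ridges, and the ridges of that simplex, carry the boundary orientation. In a properly coloured complex, adjacent facets have opposite signs, and a boundary ridge has the sign of its facet. A colour-preserving gluing of two boundary ridges respects the orientation exactly when their signs are opposite.

A \emph{frame} of $P$ is a pair of boundary ridges $\tau,\tau'$ with $\#(V(\tau)\cup V(\tau'))=d$. We colour these $d$ vertices so that $\tau$ misses colour $d$ and $\tau'$ misses colour $d-1$. If $P$ is oriented, the frame is \emph{even} when $\tau$ and $\tau'$ have the same sign, and \emph{odd} otherwise.

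Suppose that $\partial P$ is connected and has at least $d$ vertices. Then some two boundary ridges with different vertex sets share a face of rank $d-2$. They form a frame, which is even if $P$ is oriented.

The chain of simplices in the next proof goes back to Walkup \cite{Wa} and K\"uhnel \cite{Ku}. The idea of adding simplices in pairs comes from \cite{Ko}.

\begin{lemma}\label{handle}
Let $P$ be a PL decomposition of a handlebody of genus $g\ge0$ with at least $d$ boundary vertices. Let $0\le r\le d-1$ and $j_1,\dots,j_r\in\{1,\dots,d-2\}$. There is a PL decomposition $P'$ of a handlebody of genus $g+1$, with at least $d$ boundary vertices, such that
$$h''(P')=h''(P)+\ee_{j_1}+\dots+\ee_{j_r}.$$
If $P$ is orientable, the following hold as well.
\begin{itemize}
\item[(i)] $P'$ can be chosen orientable if $d$ is even, and nonorientable if $d$ is odd.
\item[(ii)] If $r\ge1$ or $P$ has an odd frame, then $P'$ can be chosen of either type.
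\item[(iii)] If $r\le1$ and the $P'$ so constructed is orientable, then it has an odd frame.
\end{itemize}
\end{lemma}

\begin{proof}
Take the stacked ball with facets $\sigma_i=\{w_i,\dots,w_{i+d-1}\}$ for $1\le i\le d-1$, and colour $w_i$ by $i$ modulo $d$. For each $i\le r$, glue a new coloured simplex $\sigma_i^*$ to $\sigma_i$ along the $j_i$ ridges opposite to $w_{i+d-2},\dots,w_{i+d-1-j_i}$. This gives a properly coloured PL ball $Z$ with
$$h(Z)=\ee_0+(d-2)\ee_1+\ee_{j_1}+\dots+\ee_{j_r}.$$
The ridges $\alpha=\{w_1,\dots,w_{d-1}\}$ of $\sigma_1$ and $\alpha'=\{w_d,\dots,w_{2d-2}\}$ of $\sigma_{d-1}$ are disjoint and lie in $\partial Z$.

Choose a frame $\tau,\tau'$ of $P$. Glue $\alpha$ to $\tau$ and then $\alpha'$ to $\tau'$, preserving colours. The first gluing keeps the manifold and adds $(d-1)\ee_1+\sum_i\ee_{j_i}$ to $h''$. Lemma \ref{identify} applies to the second gluing, since each facet of $Z$ has vertices of distinct colours. This gives $h''(P')$, and \eqref{vertices} gives the claim about boundary vertices.

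The signs of $\alpha$ and $\alpha'$ in $Z$ have product $(-1)^d$. So if $P$ is orientable, then $P'$ is orientable exactly when the signs of $\tau$ and $\tau'$ have product $(-1)^d$. An even frame gives (i), and an odd frame gives the other type. If $r\ge1$, we may also replace $\alpha$ by the ridge of $\sigma_1^*$ opposite to $w_d$. That ridge is disjoint from $\alpha'$ and has the opposite sign to $\alpha$. This proves (ii).

In both versions, $w_2$ and $w_{d+2}$ become equal in $P'$. So the adjacent facets $\sigma_2$ and $\sigma_3$ acquire the same vertex set. If $r\le1$, each of them has $d-2\ge2$ boundary ridges. Taking one from each, with different vertex sets, gives an odd frame.
\end{proof}

The next lemma selects the numbers $j_i$.

\begin{lemma}\label{step}
Let $\hvec$ be admissible with $\partial h_1>0$ and $h_2\ge1$, and with $h_2\ge2$ if $\hvec$ is critical. Then one of the following holds.
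\begin{itemize}
\item[(a)] All entries of $\partial(\hvec-\ee_2)$ are positive, so $\hvec-\ee_2$ is admissible and not critical.
\item[(b)] For some $2\le s\le\frac{d-1}2$, the vector $\hvec'=\hvec-\ee_2-\ee_{d-s}$ is admissible, and it is critical only if $\hvec$ is.
\end{itemize}
In both cases $\partial h_1$ is unchanged and $h_2$ drops by exactly one.
\end{lemma}

\begin{proof}
The vector $\partial\ee_2$ is $1$ in positions $2,\dots,d-3$ and $0$ elsewhere. So (a) holds unless $\partial h_k\le1$ for some $k$ with $2\le k\le\frac{d-1}2$. Suppose that there is such a $k$.

If $\hvec$ is not critical, put $\lambda_k=1$ for all $k$. If it is critical, let $j$ be the first index with $h_j=0$, and put $\lambda_k=k+1$ for $k\le d-j$ and $\lambda_k=1$ for $k>d-j$. Let $s\ge2$ be minimal with $\partial h_s\le\lambda_s$. Then $s\le\frac{d-1}2$, and $s\le n$ if $\partial\hvec$ has a first zero $n$. Also $\partial h_1\ge\lambda_1$, by the hypothesis and (B4).

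Passing to $\hvec'$ lowers $\partial h_k$ by one for $2\le k<s$ and in the symmetric positions, and changes no other entry of $\partial\hvec$. For those $k$ we still have $\partial h'_k\ge\lambda_k$. So $\partial\hvec'$ is nonnegative and has the same zeros as $\partial\hvec$.

We now use the identity
$$h_{d-s}=h_s+\partial h_{s-1}-\partial h_s.$$
Suppose that $\hvec$ is not critical. Then $h_{d-s}\ge1$, because $h_s\ge1$ if $s=2$ and $\partial h_{s-1}\ge2$ if $s>2$.

Suppose that $\hvec$ is critical. If $s=2$, then $h_s\ge2$. If $s>2$, then $h_s\ge1$ by (B2), and $\partial h_{s-1}>\lambda_{s-1}$. Either way $h_{d-s}\ge2+\lambda_{s-1}-\lambda_s$. Thus $h_{d-s}\ge1$, and $h_{d-s}\ge2$ if $d-s<j$. So $j$ is also the first index with $h'_j=0$, and $\hvec'$ satisfies (B2) and (B4).

In all cases $\hvec'$ is nonnegative. If $\partial\hvec$ has no zero, then $\hvec'$ is admissible by definition. Otherwise Lemma \ref{subtract} applies.
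\end{proof}

\subsection{Proof of Theorem \ref{handles}}

Let $\hvec$ satisfy (1)--(4). We construct a decomposition of $M$ with $h''$-vector $\avec$.

\medskip
\emph{Case 1: $\partial h_1=0$.} Put $\hvec'=\hvec-\gamma(\ee_2+\ee_{d-2})$. Then $\partial\hvec'=\partial\hvec$, $n=1$ and $E_k(\hvec')=h'_k-\partial h_k$. This number equals $E_k(\hvec)$ for $k\notin\{2,d-2\}$, and
$$E_2(\hvec')=E_{d-2}(\hvec')=h'_{d-2}=a_{d-2}-\gamma.$$
By (1) and (3), all $E_k(\hvec')$ are nonnegative, and they are positive if $|\hvec|$ is odd. The same then holds for $h'_1,\dots,h'_{d-1}$. So $\hvec'$ is admissible. Let $P$ be a PL ball with $h(P)=\hvec'$.

By \eqref{vertices}, $P$ has $d-1$ boundary vertices, which we colour $1,\dots,d-1$. Take a boundary ridge $\tau$. Its facet is a cone $v*\tau$, and $v$ is interior. Regard $\tau$ as a $(d-2)$-dimensional complex and insert $d-1$ dipoles into it. The $i$th dipole is inserted at a codimension one face missing colour $i$ in a facet of the previous dipole (in $\tau$ itself if $i=1$), and its new vertex gets colour $i$.

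The result is a properly coloured ball $\tau^*$ with $\partial\tau^*=\partial\tau$. The two facets $\alpha',\alpha''$ of the last dipole are adjacent and have only new vertices. Replace $v*\tau$ by $v*\tau^*$. This adds $(d-1)(\ee_1+\ee_{d-2})$ to $h''$.

Now identify $\alpha'$ or $\alpha''$ with an old boundary ridge other than $\tau$, preserving colours. By Lemma \ref{identify}, we have raised the genus by one and added $(d-1)\ee_{d-2}$ to $h''$. Since $\alpha'$ and $\alpha''$ have opposite signs, both orientability types are available when $P$ is orientable. The result again has $d-1$ boundary vertices. After $g$ such steps we obtain $M$, with $h''$-vector $\hvec'+\gamma\ee_{d-2}=\avec$.

\medskip
\emph{Case 2: $\partial h_1>0$, and $\avec$ is not of the form $\ee_0+t(\ee_1+\ee_{d-1})$.} By (1) and (2), Lemma \ref{step} can be applied $\gamma$ times. This gives
\begin{equation}\label{split}
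\avec=\hvec'+\ee_{j_1}+\dots+\ee_{j_r},
\end{equation}
where $\hvec'$ is admissible, $\partial h'_1>0$, $r\le\gamma$ and $1\le j_i\le d-2$.

We may assume $r\ge1$. Indeed, if $r=0$, then only alternative (a) occurred, so $\partial\avec$ is positive. Let $j\le d-2$ be maximal with $a_j>0$. By the assumption of this case, either $j\ge2$, or $j=1$ and $a_1>a_{d-1}$. The entries of $\partial\ee_j$ are at most $1$, and are positive only in the positions $j\le k<d-j$. In those positions
$$\partial a_k=1+a_1+\dots+a_j-a_{d-1}\ge2.$$
So $\partial(\avec-\ee_j)$ is positive, and we can take $\hvec'=\avec-\ee_j$ in \eqref{split}.

A PL ball with $h$-vector $\hvec'$ has at least $d$ boundary vertices, by \eqref{vertices}. Attach $g$ handles to it by Lemma \ref{handle}, distributing the $j_i$ as follows. If $r\ge g$, give each handle between $1$ and $d-1$ of them. If $r<g$, give one to each of the first $r$ handles. By parts (ii) and (iii) of the lemma, we can keep the manifold orientable at every step, or make it nonorientable at the first step.

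\medskip
\emph{Case 3: $\avec=\ee_0+t(\ee_1+\ee_{d-1})$.} Since we can insert $t$ dipoles at the end, we may assume $t=0$. Start from a simplex and apply Lemma \ref{handle} $g$ times with $r=0$. By part (i), this realizes the orientable handlebody if $d$ is even and the nonorientable one if $d$ is odd.

By condition (4), the other type is needed only for $g\ge2$. If $d$ is even, parts (iii) and (ii) let us attach the second handle nonorientably. If $d$ is odd, the same two parts reduce the problem to finding an orientable example of genus $2$ with $h''=\ee_0$ and an odd frame.

Consider the graph formed by three paths with common endpoints, whose edges have the colours
$$(1,2),\qquad(2,3,\dots,d),\qquad(3,4,\dots,d,1).$$
It has $2d-1$ nodes and is properly edge-coloured. Each of its cycles uses all $d$ colours, and it is bipartite because $d$ is odd. Take a coloured $(d-1)$-simplex for each node. For each edge of colour $i$, glue the two simplices along their ridges missing colour $i$.

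The gluings along a spanning tree give a stacked ball with $h$-vector $\ee_0+2(d-1)\ee_1$. Each of the two remaining gluings identifies ridges with no common vertex, since a common vertex of colour $i$ would give a cycle avoiding $i$. By Lemma \ref{identify}, we obtain a handlebody of genus $2$ with $h''=\ee_0$. It is orientable because the graph is bipartite. It has only $d$ vertices, so the boundary ridges of two adjacent inner nodes of a long path contain an odd frame. \qed

\begin{remark}
Let $N$ be economical and let $M$ be a handlebody as in Theorem \ref{handles}. By Theorem \ref{general}, conditions (1)--(3) are necessary for $N\#M$. Taking connected sums as in Section 3.1 shows that (1)--(4) are sufficient. So (1)--(3) characterize the vectors $\bar h(P)$ for $N\#M$ whenever (4) is vacuous, in particular for all $g\ge2$.
\end{remark}

\end{document}
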